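\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[$P^2$-reducing and toroidal Dehn fillings]
{A short proof of the distance bounds for $P^2$-reducing and toroidal Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that one Dehn filling of a hyperbolic $3$-manifold contains a projective plane, and another contains an essential torus or a Klein bottle. Jin, Lee, Oh and Teragaito proved that the distance between the fillings is at most three, and that at distance three the second surface can be chosen to meet the core of the filling twice or once, respectively. We give a shorter proof, based on a pigeonhole argument and elementary Euler characteristic counts.
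\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a compact, connected, orientable $3$-manifold and $\partial_0M$ is a torus in its boundary. For a slope $r$ on $\partial_0M$, we write $M(r)=M\cup V_r$ for the Dehn filling along $r$, and $\kappa_r$ for the core of the solid torus $V_r$. The \textit{distance} $\Delta(r,s)$ is the geometric intersection number of two slopes.

We call $M$ \textit{hyperbolic} if deleting its boundary tori leaves a complete hyperbolic manifold of finite volume with totally geodesic boundary. Then $M$ contains no essential sphere, disk, annulus or torus, and no projective plane, Klein bottle or properly embedded M\"obius band. A manifold is \textit{$P^2$-reducible} when it contains a projective plane, and \textit{toroidal} when it contains an essential torus. We give a new proof of the following two theorems.

\begin{theorem}\label{torus}
Suppose that $M$ is hyperbolic, $M(\alpha)$ is $P^2$-reducible and $M(\beta)$ is toroidal. Then either
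\begin{itemize}
\item[(1)] $\Delta(\alpha,\beta)\le 2$; or
\item[(2)] $\Delta(\alpha,\beta)=3$, and some essential torus in $M(\beta)$ meets $\kappa_\beta$ in two points.
\end{itemize}
\end{theorem}

\begin{theorem}\label{klein}
Suppose that $M$ is hyperbolic, $M(\alpha)$ is $P^2$-reducible and $M(\beta)$ contains a Klein bottle. Then either
\begin{itemize}
\item[(1)] $\Delta(\alpha,\beta)\le 2$; or
\item[(2)] $\Delta(\alpha,\beta)=3$, and some Klein bottle in $M(\beta)$ meets $\kappa_\beta$ in one point.
\end{itemize}
\end{theorem}

These results are due to Jin, Lee, Oh and Teragaito \cite{JLOT}, who also noted that an example of Eudave-Mu\~noz and Wu \cite[Theorem 4.2]{EW} attains both bounds. Lee, Oh and Teragaito \cite[Theorem 1.3]{LOT} later extended them to every reducible $M(\alpha)$, which we do not treat. We keep the plan of \cite{JLOT}: exclude $x$-faces from one graph of intersection, and then find parallel edges in an innermost part of the other. The steps are simplified as follows.

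In \cite[Section 4]{JLOT} and \cite[Section 3]{LOT}, an $x$-face is rebuilt by repeated splitting along diagonals, and labels are then followed through the resulting families of edges. Both arguments call on earlier existence theorems for Scharlemann cycles \cite{CGLS,HM}, and the first also quotes a theorem excluding generalized Scharlemann cycles. We use only the fact that a disk cut by chords has more faces than chords. This is in the spirit of the dual orientations of Gordon and Luecke \cite{GL1}. It produces the required faces directly, and lets us prescribe on which side of each level edge they lie. The surgery performed along these faces is Hoffman's \cite{H}, in the form given in \cite[Theorem 3.3]{LOT}.

Parallel edges are then found by one count on a sphere, with no selection of blocks or cut vertices. The same count shows that $M(\beta)$ is irreducible, for which \cite{JLOT} appeals to the theorems of \cite{BZ2,GL3}. For a Klein bottle meeting $\kappa_\beta$ twice, a weight count replaces the analysis of outermost regions in \cite[Section 6]{JLOT}; the comparison of distances that ends this case is taken from \cite[Lemma 6.3]{JLOT}. The three remaining small cases are handled together.

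Beyond elementary topology we quote only two classical facts, Lemmas \ref{cable} and \ref{extended}. Both are also used in the earlier proofs.

\section{Preliminaries}

From now on $M$ is hyperbolic, $M(\alpha)$ is $P^2$-reducible, and
\[
\Delta=\Delta(\alpha,\beta)\ge 3.
\]
Let $\widehat P\subset M(\alpha)$ be a projective plane meeting $\kappa_\alpha$ in the least possible number $p$ of points. Let $\widehat F\subset M(\beta)$ be a surface of one of four kinds: a projective plane, an essential sphere, a Klein bottle or an essential torus. We choose it to meet $\kappa_\beta$ in the least number $n$ of points among surfaces of its kind. Since $M$ is hyperbolic, $p\ge2$ and $n\ge 1$, and $n\ge2$ if $\widehat F$ is a projective plane.

For a Klein bottle we also write $K,k$ in place of $F,n$, and for a torus $T,t$. In these two cases we assume that $M(\beta)$ is irreducible and contains no projective plane. Proposition \ref{irr}, which uses only the first two kinds of surface, shows that this always holds.

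Arrange that $\widehat P$ and $\widehat F$ meet the attached solid tori in meridian disks, and put $P=\widehat P\cap M$ and $F=\widehat F\cap M$. Isotope $P$ and $F$ so that their boundaries meet minimally and, subject to this, $P\cap F$ has as few components as possible. As in \cite{CGLS}, the arcs of $P\cap F$ are the edges of graphs $G_P\subset\widehat P$ and $G_F\subset\widehat F$ whose vertices are the meridian disks.

Orient the components of $\partial P$ coherently on $\partial_0M$, and likewise those of $\partial F$. Number the vertices of $G_P$ modulo $p$, and those of $G_F$ modulo $n$, in their order along the cores. An endpoint of an edge in either graph is \textit{labelled} by the vertex at which it lies in the other graph. We number so that the labels increase along each oriented vertex boundary; they run through their cycle $\Delta$ times. The arc of a vertex boundary from an endpoint labelled $i$ to the next endpoint is a \textit{corner} of type $(i,i+1)$. Corners of one type lie in one annulus of $\partial_0M$.

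An edge is \textit{positive} in a graph if some orientation of a neighborhood of the edge in the surface induces the chosen boundary orientation at both ends. Otherwise it is \textit{negative}. As $M$ is orientable, the usual \textit{parity rule} holds: every edge is positive in exactly one of the two graphs.

A positive edge with label $i$ at both ends is a \textit{level $i$-edge}. In the other graph it is a negative loop at vertex $i$, and so gives a one-sided curve. Hence the level edges of $G_F$ all have the same label, which we take to be $0$. The level edges of $G_P$ use no label if $\widehat F$ is orientable, at most one if it is a projective plane, and at most two if it is a Klein bottle.

In a graph with at least two labels, a \textit{Scharlemann cycle} is the boundary of a disk face whose edges are positive and whose corners all have the same type. One of length two is an \textit{$S$-cycle}. A loop is \textit{trivial} if it bounds a disk containing no vertex.

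\begin{lemma}\label{basic}
No circle of $P\cap F$ bounds a disk in $P$ or $F$, and $G_P$ has no trivial loop.
\end{lemma}

\begin{proof}
Suppose that $F$ has a compressing disk in $M$, and compress $\widehat F$ along it. If its boundary is inessential in $\widehat F$, one of the resulting surfaces is of the same kind as $\widehat F$ and meets $\kappa_\beta$ in fewer points. Otherwise $\widehat F$ is a Klein bottle, and we get a non-separating sphere or two projective planes, contrary to assumption. Thus $F$ is incompressible, and so is $P$ by the same argument. Since $M$ is irreducible, the first statement follows from the minimality of $P\cap F$.

An innermost trivial loop of $G_P$ bounds a disk along which an arc of $\kappa_\beta$ can be pushed onto $\widehat F$. If $n\ge2$, this reduces $n$ by two. If $n=1$, the loop is negative in $G_F$, so $\widehat F$ is a Klein bottle and $\kappa_\beta$ is isotopic to a one-sided curve on it. Then $M$ contains a M\"obius band, which is impossible.
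\end{proof}

In particular, the interior of a disk face of either graph misses the other surface.

\begin{lemma}\label{sch}
\begin{itemize}
\item[(1)] $G_F$ has no Scharlemann cycle, and hence no trivial loop.
\item[(2)] If $\widehat F$ is a Klein bottle, then $G_P$ has no Scharlemann cycle.
\item[(3)] If $\widehat F$ is a torus and $G_P$ has a Scharlemann cycle, then $t$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
This is the standard tubing argument. Let a Scharlemann cycle of $G_F$ bound a face $f$, with corners in the annulus $A\subset\partial_0M$ between vertices $i$ and $i+1$ of $G_P$. Let $Y$ be a neighborhood in $\widehat P$ of these two vertices and the edges of $f$. Then $Y$ is connected and two-sided, with $A$ and $f$ on the same side. Replace the two vertices by $A$, and compress along $f$. Since $\partial f$ crosses $A$ always in the same direction, the result is connected and orientable, with the same Euler characteristic and oriented boundary as $Y$. Substituting it for $Y$ gives a surface homeomorphic to $\widehat P$ that meets $\kappa_\alpha$ in $p-2$ points. This proves (1), and exchanging the two surfaces proves (2).

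In (3), we get a torus meeting $\kappa_\beta$ in $t-2$ points. If $t$ were odd, this torus would be non-separating, and hence essential in the irreducible manifold $M(\beta)$.
\end{proof}

\begin{lemma}[Gordon--Litherland]\label{cable}
A family of parallel negative edges of $G_F$ has at most $p-1$ edges.
\end{lemma}

\begin{proof}
In $G_P$, any $p$ consecutive edges of such a family form disjoint cycles of positive edges passing through all the vertices. These cycles are two-sided, so they bound disks in $\widehat P$, and an innermost disk contains no vertex. It is shown in \cite[Section 5]{GLi} (see also \cite[Lemma 2.3]{G}) that such a disk, together with $\partial_0M$ and the rectangle of $F$ spanned by the $p$ edges, has a cable space as a neighborhood. No other part of the surfaces is involved, so their orientability is irrelevant. But a hyperbolic manifold is not cabled.
\end{proof}

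\begin{lemma}[{\cite[Lemma 2.10]{BZ1}, \cite[Lemma 2.2(6)]{GW}}]\label{extended}
If $\widehat F$ is a torus and $t\ge3$, then $G_P$ does not contain four consecutive parallel edges whose middle two form an $S$-cycle.
\end{lemma}

\section{Main argument}

For a label $x$ of $G_F$, let $\Gamma_x$ consist of all vertices of $G_F$ and those positive edges which have $x$ as a label. An \textit{$x$-face} is a face of $\Gamma_x$ that is an open disk. For example, two parallel positive edges with a common label $x$ enclose an $x$-face. The next theorem is proved in Section \ref{xface}, using only Lemmas \ref{basic} and \ref{sch}.

\begin{theorem}\label{nox}
$G_F$ has no $x$-face, for any label $x$.
\end{theorem}

\begin{corollary}\label{neg}
A vertex of $G_P$ other than $0$ carries at most $n$ endpoints of negative edges, and vertex $0$ carries at most $2n$.
\end{corollary}

\begin{proof}
The negative edges at vertex $x$ are the edges of $\Gamma_x$. No face of $\Gamma_x$ has positive Euler characteristic, and $\chi(\widehat F)\ge0$, so there are at most $n$ of them. They can be loops of $G_P$ only if $x=0$.
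\end{proof}

Consider the graph formed by all vertices and all positive edges of $G_P$. Each of its components has an orientable neighborhood, whose complement in $\widehat P$ consists of one M\"obius band and some disks. Adding these disks to the neighborhood gives a disk. Fix a component $\Lambda$ for which this disk $E$ is innermost.

All vertices in $E$ belong to $\Lambda$ and are coherently oriented there, so every edge lying in $E$ is positive. Thus the faces enclosed by $\Lambda$ are faces of $G_P$. The negative edges meet $E$ only in arcs running from vertices of $\Lambda$ to $\partial E$, which we call \textit{ghosts}. By Corollary \ref{neg}, $\Lambda$ has at least one edge.

A \textit{$y$-band} is a family of $m$ consecutive parallel positive edges of $G_P$, with $2\le m\le n$, which carries $m$ consecutive labels beginning with $y$ at one end, and the same labels in reverse order at the other.

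\begin{proposition}\label{band}
If no level edge of $G_P$ has label $y$, then $G_P$ contains a $y$-band.
\end{proposition}

\begin{proof}
Let $\Lambda$ have $v$ vertices. Collapse $\partial E$ to a point $\infty$. On the resulting sphere take the vertices of $\Lambda$, the point $\infty$, and all edges and ghosts having label $y$ at a vertex of $\Lambda$. This graph has $v+1$ vertices and $\Delta v\ge3v$ edges. It has no monogon, by Lemma \ref{basic}. If it has $b$ bigons, Euler's formula bounds the number of edges by $3(v+1)-6+b$. So $b\ge3$.

A bigon at $\infty$ lies between two ghosts at one vertex. It contains no vertex and no trivial loop, so that vertex has $n+1$ consecutive ghosts. By Corollary \ref{neg} there is at most one such bigon. Hence some bigon lies between two edges $e,e'$ of $\Lambda$.

The edges from $e$ to $e'$ form a parallel family in which only $e$ and $e'$ have label $y$, each at just one end. The family has at most $n$ edges, since otherwise $y$ would occur twice at one end and at least once at the other. So $y$ occurs at opposite ends on $e$ and $e'$. As the edges are positive, the labels run in opposite directions at the two ends, and the family is a $y$-band.
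\end{proof}

Let $e,e'$ be two edges placed symmetrically about the middle of a $y$-band. The two ends of the rectangle between them run along the same arc of $\kappa_\beta$. Extending the rectangle radially through $V_\beta$ to this arc gives a M\"obius band $B(e,e')\subset M(\beta)$, whose boundary is the cycle $e\cup e'$ in $\widehat F$. If the $y$-band has an even number of edges, its middle two form an $S$-cycle, and their M\"obius band meets $\widehat F$ only in its boundary. If the number is odd, the middle edge is level.

\begin{proposition}\label{irr}
$M(\beta)$ is irreducible and contains no projective plane.
\end{proposition}

\begin{proof}
Suppose that $\widehat F$ is a projective plane. Since $n\ge2$, some label $y$ lies on no level edge. A $y$-band gives a $y$-face in $G_P$, contradicting Theorem \ref{nox} with the two surfaces exchanged.

Suppose that $\widehat F$ is an essential sphere. Then $G_P$ has no level edge, so it has a $y$-band with an even number of edges. The M\"obius band of the middle $S$-cycle and a disk in $\widehat F$ form a projective plane, which we have just excluded.
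\end{proof}

\section{$x$-faces of $G_F$}\label{xface}

We prove Theorem \ref{nox}. Suppose that $D$ is an $x$-face. Regard it as a closed disk whose boundary alternates between edges of $\Gamma_x$ and arcs of $\partial F$. Since the edges are positive, the orientations of these arcs agree with one orientation of $D$. We traverse the boundary of each face of $G_F$ in $D$ accordingly.

Call the edges of $G_F$ inside $D$ \textit{chords}. They are positive, so none has label $x$. When the boundary of a face passes along an edge from a corner $(a-1,a)$ to a corner $(b,b+1)$, we say that this side of the edge \textit{runs from $a$ to $b$}. The other side of a chord then runs from $b$ to $a$. A face in $D$ is \textit{two-cornered} if its corners have the types $(-1,0)$ and $(0,1)$, and both occur.

\begin{claim}\label{pigeon}
Forbid one side of each level chord, arbitrarily. Then some two-cornered face in $D$ has no forbidden side.
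\end{claim}

\begin{proof}
Order the labels by $x<x+1<\dots<x+p-1$, and order the corner types $(i,i+1)$ by $i$. Say that a side \textit{ascends} if the corner after it is higher than the corner before it. A side running from $x$ follows the highest type, and a side running to $x$ precedes the lowest. So no side on $\partial D$ ascends. A side of a chord running from $a$ to $b$ ascends exactly when $b\ge a$. Thus each non-level chord has exactly one ascending side, and we forbid that side too.

Now every chord has one forbidden side. As $D$ has more faces than chords, some face has none. Its only ascents are along level chords, from $(-1,0)$ to $(0,1)$. Its corners are not all of one type, by Lemma \ref{sch}(1). So its highest type is entered by an ascent and its lowest type is left by one. These types are therefore $(0,1)$ and $(-1,0)$.
\end{proof}

The proof shows that $D$ has a level chord, so $x\ne0$. Every two-cornered face has a side from $0$ to $0$, and any such side belongs to a level chord. It also has a side from $1$ to $-1$. Each side not running from $0$ to $0$ runs from $1$ or to $-1$.

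Let $N$ be a thin twisted $I$-bundle neighborhood of $\widehat P$ which meets $V_\alpha$ and $F$ in unions of fibers. The sphere $S=\partial N$ double covers $\widehat P$. Vertex $i$ lifts to two disks $i^-$ and $i^+$, named so that $V_\alpha$ runs outside $N$ from $i^+$ to $(i+1)^-$. Truncate the faces in $D$ by removing their parts in $\mathrm{Int}\,N$. A side running from $a$ to $b$ becomes an arc on $S$ from $a^-$ to $b^+$, and the two sides of a chord become its two lifts.

If there are $m$ level chords, their sides are $2m$ disjoint arcs from $0^-$ to $0^+$, which divide $S-(0^-\cup0^+)$ into sectors. The disks $1^-$ and $(-1)^+$ lie in the same sector, because a side from $1$ to $-1$ joins them. Number the arcs $c_1,\dots,c_{2m}$ in cyclic order, so that this sector lies between $c_{2m}$ and $c_1$. It contains every side of a two-cornered face other than the $c_l$.

The two lifts of a level chord bound two disks which are exchanged by the covering involution. Hence these lifts are $c_l$ and $c_{l+m}$ for some $l$, and Claim \ref{pigeon} allows us to forbid any $m$ consecutive arcs.

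Forbidding $c_1,\dots,c_m$ gives a two-cornered face that uses only arcs of index greater than $m$. Among all such faces choose $f$ so that its least index $j+m$ is as large as possible; here $1\le j\le m$. Forbidding $c_{j+1},\dots,c_{j+m}$ gives a second two-cornered face $f'\ne f$. By the choice of $f$, the face $f'$ uses an arc $c_i$ with $i\le j$.

Let $H\subset S$ be the union of the sectors from $c_j$ to $c_{j+m}$, taken in increasing order. The interior of the disk $H$ misses $\partial f\cup\partial f'$. It projects homeomorphically onto the complement in $\widehat P$ of vertex $0$ and a loop, so it meets $\kappa_\alpha$ in exactly $p-1$ points.

Remove the disks $(-1)^+,0^-,0^+,1^-$ from $S$, and add the two tubes of $\partial V_\alpha$ that join them. We obtain a surface $\Sigma$ of genus two which contains $H$ and meets $\kappa_\alpha$ in $2p-4$ points. The disjoint curves $\partial f$ and $\partial f'$ lie on $\Sigma$. Each passes over both tubes, always in the same direction, so each is non-separating. Cut $\Sigma$ along these curves, and let $R$ be the component containing $H$.

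\begin{claim}
$R$ is planar.
\end{claim}

\begin{proof}
If the two curves together do not separate $\Sigma$, then $R$ is a four-holed sphere. Otherwise they cobound an annulus $A$ in $\Sigma$. The boundaries of the four removed disks cross each curve always in the same direction, so they cut $A$ along spanning arcs into rectangles.

Consider the rectangle adjacent to $c_i\subset\partial f'$. It lies in $S$ and has two sides on $\partial0^-$ and $\partial0^+$. Its fourth side is therefore an arc $c_l\subset\partial f$, and $l\ge j+m$. Of the two unions of sectors between $c_i$ and $c_l$, one contains the removed disk $1^-$. So the rectangle is the other one, which contains $H$. Thus $R=A$.
\end{proof}

Cap off $R$ with parallel copies of $f$ and $f'$. This gives an embedded sphere $S'$ which misses $\mathrm{Int}\,N$, contains $H$, and meets $\kappa_\alpha$ in at most $2p-4$ points. Shrink $H$ slightly, so that it embeds in $\widehat P$. The complement of its image is a M\"obius band meeting $\kappa_\alpha$ once. Join this band to the disk $S'-\mathrm{Int}\,H$ by the annulus of half-fibers of $N$ ending on $\partial H$. The result is a projective plane meeting $\kappa_\alpha$ in at most
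\[
1+(2p-4)-(p-1)=p-2
\]
points. This contradiction proves Theorem \ref{nox}. \qed

\section{The case $k\ge3$}

\begin{theorem}\label{k3}
If $\widehat F$ is a Klein bottle, then $k\le2$.
\end{theorem}

\begin{proof}
If $k\ge3$, some label $y$ lies on no level edge, so $G_P$ has a $y$-band. By Lemma \ref{sch}(2) it has an odd number of edges. We now argue as in \cite[Lemma 2.4(5)]{LOT}.

The middle edge is level, with label $i$ say, and gives a one-sided curve $\ell$ in $\widehat K$. Its neighbors $e,e'$ have labels $i\pm1$, and $B=B(e,e')$ meets $\widehat K$ in $\partial B\cup\ell$. The curve $\partial B$ consists of two negative edges of $G_K$, so it is two-sided. It therefore bounds a disk or a M\"obius band $B'$ in the open M\"obius band $\widehat K-\ell$. By Proposition \ref{irr}, $B'$ is not a disk. So $B\cup B'$ is a Klein bottle, and it meets $\kappa_\beta$ in an arc and at most $k-3$ other points. A small isotopy replaces the arc by at most one point, contradicting the minimality of $k$.
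\end{proof}

\section{The case $k=2$}

Suppose that $\widehat F$ is a Klein bottle and $k=2$. The labels of $G_P$ are $1$ and $2$, and we call its non-level positive edges \textit{mixed}. Along the boundary of a disk face with positive edges, the corner type changes exactly at the level edges. By Lemma \ref{sch}(2), every such face has both a level $1$-edge and a level $2$-edge.

For a connected subgraph $W$ of $\Lambda$, call the faces that it encloses in $E$ \textit{inner}. A corner of $W$ is \textit{inner} if it lies in an inner face, and \textit{outer} otherwise. We call $W$ a \textit{web} if
\begin{itemize}
\item[(i)] $W$ has an edge, and its inner faces are faces of $G_P$;
\item[(ii)] at every vertex of $W$, with at most one exception, all but at most two of the $2\Delta$ edge endpoints belong to $W$.
\end{itemize}
By Corollary \ref{neg}, $\Lambda$ is a web. Fix a web $W$ with as few edges as possible.

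At a vertex with no outer corner, all $2\Delta\ge6$ endpoints belong to $W$. At a non-exceptional vertex with one outer corner, the endpoints of $W$ are consecutive in $G_P$, and there are at least four. If $W$ has $v$ vertices and $o$ outer corners, Euler's formula gives
\begin{equation}\label{euler}
o+\sum_{f\ \mathrm{inner}}(|f|-2)=2v-2,
\end{equation}
where $|f|$ is the number of sides of $f$.

\begin{lemma}\label{bigon}
Some inner face of $W$ is a bigon.
\end{lemma}

\begin{proof}
Otherwise $|f|-2\ge|f|/3$ for every inner face. Give weight $1/3$ to each inner corner and $1$ to each outer corner. The exceptional vertex has total weight at least $1$, and every other vertex has at least $2$. This contradicts \eqref{euler}.
\end{proof}

In particular both labels lie on level edges, so both vertices of $G_K$ carry one-sided loops. The complement of either vertex and one of its one-sided loops is a M\"obius band containing just the other vertex. In that band all one-sided loops are parallel. So the level $i$-edges form a single family of $n_i$ parallel negative loops at vertex $i$ of $G_K$, and $n_i\le p-1$ by Lemma \ref{cable}. We may assume that $n_1\ge n_2$.

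The endpoints of this family form two disjoint \textit{runs} of $n_i$ consecutive points. The edges match one run with the other by a translation of the $\Delta p$ endpoints around the vertex. Write $d$ for the cyclic distance between endpoints on a vertex of $G_K$. Then:
\begin{itemize}
\item[(a)] two points of one run have $d<n_i$, whereas the two ends of a level $i$-edge have $d\ge n_i$;
\item[(b)] if the edges are directed from one run to the other, each level $i$-edge goes in $G_P$ from a vertex $w$ to $w+r_i$, where $r_i$ is a constant;
\item[(c)] each vertex of $G_P$ is the tail of at most one level $i$-edge, and the head of at most one.
\end{itemize}
Here (c) holds because the labels in a run are distinct. The bigon of Lemma \ref{bigon} shows that $r_1=\pm r_2$, and we choose the directions so that $r_1=r_2$.

\begin{lemma}\label{triple}
Some vertex $x$ of $W$ with an outer corner has three consecutive endpoints of level edges, with labels $2,1,2$, separated by inner corners.
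\end{lemma}

\begin{proof}
An inner face $f$ has at most $|f|-2$ mixed sides. Give weight $1$ to each outer corner and to each mixed side of an inner face. The total is at most $2v-2$, by \eqref{euler}. Pass these weights to the vertices as follows. An outer corner gives $1$ to its vertex. A mixed edge with two inner sides gives $1$ to each end. A mixed edge with one inner side gives $1$ to its end labelled $2$.

By (c), a vertex with no outer corner has at least two mixed endpoints, so it receives at least $2$. Every other vertex receives at least $1$. Hence two vertices receive exactly $1$, and one of them, $x$, is not exceptional. It has one outer corner and receives nothing from edges. So all of its consecutive endpoints in $W$ are level, except that the first or last may be mixed if its label is $1$. There are at least four of them and their labels alternate, so they include the required three.
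\end{proof}

By (c), one of the two endpoints labelled $2$ is a head and the other is a tail. Call the three edges $e,e_1,e_2$ in succession, where $e_2$ is directed at $x$ in the same way as $e_1$. By (b), the other ends of $e_1$ and $e_2$ lie at the same vertex $z$.

\begin{lemma}\label{face}
The edges $e_1$ and $e_2$ bound a bigon face containing the corner between them at $x$.
\end{lemma}

\begin{proof}
If $z=x$, then $e$ and $e_2$ are the same loop by (c). This loop would separate the two ends of $e_1$ in the disk $E$, which is impossible. So $z\ne x$, and $e_1\cup e_2$ bounds a disk in $E$. This disk contains no outer corner of $W$, so at $x$ it contains only the corner between $e_1$ and $e_2$.

Suppose that the disk is not a face. The edges inside it belong to $W$, and reach its boundary only at $z$. They therefore form a connected graph, in which every vertex other than $z$ has all of its endpoints. This is a web with fewer edges than $W$.
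\end{proof}

\begin{theorem}\label{k2}
If $\widehat F$ is a Klein bottle, then $k\ne2$.
\end{theorem}

\begin{proof}
Let $a,b,c$ be the endpoints of $e,e_1,e_2$ at $x$ found above, and let $b',c'$ be the endpoints of $e_1,e_2$ at $z$. The corners $ab$ and $c'b'$ both differ in type from the corner $bc$. So they lie in the same annulus of $\partial_0M-\partial K$. The arcs of $\partial P$ in this annulus match the endpoints on the two vertices of $G_K$ in cyclic order, and hence
\[
d(a,c')=d(b,b').
\]
Now $a$ and $c$ lie in different runs, as do $c$ and $c'$. So $a$ and $c'$ lie in the same run. By (a), the left side is less than $n_2$ and the right side is at least $n_1$. This contradicts $n_1\ge n_2$.
\end{proof}

\section{The cases $k=1$ and $t\le2$}

\begin{theorem}\label{small}
If $\widehat F$ is a Klein bottle with $k=1$, then $\Delta=3$. If $\widehat F$ is a torus with $t\le2$, then $t=2$ and $\Delta=3$.
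\end{theorem}

\begin{proof}
By Corollary \ref{neg}, $G_P$ has a positive edge, so $G_F$ has a negative one. In the torus case it follows that $t=2$ and that the positive edges of $G_T$ are exactly its loops. We then put $G=G_T$.

If $k=1$, let $G$ be the lift of $G_K$, with its labels, to the orientable double cover of $\widehat K$. Positive loops lift to loops, and negative loops lift to edges joining the two vertices. A family of parallel edges of $G$ projects injectively to such a family in $G_K$, because the covering involution cannot preserve a disk.

In both cases $G$ is a graph on a torus with two vertices of valence $\Delta p$ and no trivial loop. A family of parallel non-loop edges has at most $p-1$ edges, by Lemma \ref{cable}. No two parallel loops share a label, by Theorem \ref{nox}.

Suppose that $\Delta\ge4$. The two vertices have the same number $m$ of loops. If $m=0$, Euler's formula allows at most four families of edges, which gives the contradiction $\Delta p\le4(p-1)$. So $m>0$. All loops are essential, since an inessential one would enclose the other vertex and make its loops trivial. Thus the loops at each vertex are parallel. The two families of loops leave two annuli, each containing at most two families of non-loop edges.

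At one vertex, let $g$ and $g'$ be the numbers of endpoints in the two gaps between the ends of the loop family. Then $g,g'\le2p-2$ and $2m+g+g'\ge4p$, so
\[
m\ge2,\qquad g\le 2p-2,\qquad 2m+g\ge2p+2.
\]
Number the endpoints around the vertex so that the loops join $i$ to $2m+g+1-i$ for $1\le i\le m$. By the displayed inequalities, at least two integers $i\in[1,m]$ satisfy $m+g+1\le i+2p\le2m+g$. For each of them, $i$ and $i+2p$ are endpoints of loops and have the same label. For at most one are they the ends of a single loop. So two parallel loops share a label, a contradiction.
\end{proof}

Theorem \ref{klein} now follows from Theorems \ref{k3}, \ref{k2} and \ref{small}.

\section{The case $t\ge3$}

\begin{theorem}\label{t3}
If $\widehat F$ is a torus, then $t\le2$.
\end{theorem}

\begin{proof}
Suppose that $t\ge3$. Since $G_P$ has no level edge, it has a $y$-band for every label $y$, with an $S$-cycle in the middle. By Lemma \ref{sch}(3), $t\ge4$. By Lemma \ref{extended}, each $y$-band has only two edges. So every label lies on an $S$-cycle. As $t\ge4$, there are two $S$-cycles with disjoint pairs of labels.

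We finish as in \cite[Lemma 8.1]{JLOT}, following \cite[Lemma 3.10]{GL2}. The M\"obius bands of these two $S$-cycles are disjoint. Their boundaries are essential in $\widehat T$, since $M(\beta)$ contains no projective plane. Together with an annulus in $\widehat T$, they form a Klein bottle. By Theorem \ref{klein}, some Klein bottle $\widehat K$ meets $\kappa_\beta$ once.

The torus $\partial N(\widehat K)$ meets $\kappa_\beta$ twice, so it is inessential by the minimality of $t$. Since $M(\beta)$ is irreducible, the exterior of $N(\widehat K)$ is $T^2\times I$ or a solid torus. Thus $M(\beta)$ is the twisted $I$-bundle over the Klein bottle, or it has virtually cyclic fundamental group. In neither case is it toroidal.
\end{proof}

Theorems \ref{t3} and \ref{small} give Theorem \ref{torus}.

\begin{thebibliography}{JLOT}

\bibitem[BZ1]{BZ1} S. Boyer and X. Zhang, \textit{Reducing Dehn filling and toroidal Dehn filling}, Topology Appl. \textbf{68} (1996), 285--303.

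\bibitem[BZ2]{BZ2} S. Boyer and X. Zhang, \textit{On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[EW]{EW} M. Eudave-Mu\~noz and Y.-Q. Wu, \textit{Nonhyperbolic Dehn fillings on hyperbolic $3$-manifolds}, Pacific J. Math. \textbf{190} (1999), 261--275.

\bibitem[G]{G} C. McA. Gordon, \textit{Boundary slopes of punctured tori in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[GLi]{GLi} C. McA. Gordon and R. A. Litherland, \textit{Incompressible planar surfaces in $3$-manifolds}, Topology Appl. \textbf{18} (1984), 121--144.

\bibitem[GL1]{GL1} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

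\bibitem[GL2]{GL2} C. McA. Gordon and J. Luecke, \textit{Dehn surgeries on knots creating essential tori, I}, Comm. Anal. Geom. \textbf{3} (1995), 597--644.

\bibitem[GL3]{GL3} C. McA. Gordon and J. Luecke, \textit{Reducible manifolds and Dehn surgery}, Topology \textbf{35} (1996), 385--409.

\bibitem[GW]{GW} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal and annular Dehn fillings}, Proc. London Math. Soc. \textbf{78} (1999), 662--700.

\bibitem[HM]{HM} C. Hayashi and K. Motegi, \textit{Only single twists on unknots can produce composite knots}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4465--4479.

\bibitem[H]{H} J. A. Hoffman, \textit{There are no strict great $x$-cycles after a reducing or $P^2$ surgery on a knot}, J. Knot Theory Ramifications \textbf{7} (1998), 549--569.

\bibitem[JLOT]{JLOT} G. T. Jin, S. Lee, S. Oh and M. Teragaito, \textit{$P^2$-reducing and toroidal Dehn fillings}, arXiv:math/0011057.

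\bibitem[LOT]{LOT} S. Lee, S. Oh and M. Teragaito, \textit{Reducing Dehn fillings and small surfaces}, Proc. London Math. Soc. \textbf{92} (2006), 203--223. Numbering follows arXiv:math/0303156.

\end{thebibliography}

\end{document}
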